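\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lead}{top}
\DeclareMathOperator{\SL}{SL}
\newcommand{\kk}{\Bbbk}

\title[Vanishing in degree two and along the walls]{Cohomology of line bundles on $G/B$ in positive characteristic:\\ vanishing in degree two and along the walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

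\subsection{Background of the problem}
Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $\kk$ of characteristic $p>0$. Let $B$ be a Borel subgroup and $N=\dim G/B$. A weight $\lambda$ defines a line bundle on $G/B$, whose cohomology groups $H^i(\lambda)$ are $G$-modules. The first question about them is which ones are nonzero.

In characteristic $0$, Bott's theorem answers it. In characteristic $p$, the answer is known for all $G$ in four degrees only. The group $H^0(\lambda)$ is nonzero exactly when $\lambda$ is dominant, and Kempf \cite{Kem76} proved that the higher groups then vanish. In 1979, Andersen \cite{And79} found the weights with $H^1(\lambda)\neq0$. Serre duality transfers these results to the degrees $N$ and $N-1$.

The other results concern particular groups or weights. Griffith \cite{Gri80} settled the question for $\SL_3$. For that group, Donkin \cite{Don07} obtained recursions for the characters, and Liu \cite{Liu19} described the modules by filtrations. The other groups of rank two are studied in \cite{And81,AK12}, weights far from all walls in \cite{And86}, and the point--hyperplane incidence variety in \cite{LP19,KMRR26}. For general $G$ and $1<i<N-1$, one has a sufficient condition for non-vanishing, which comes from the Frobenius morphism \cite{And80}. Andersen's survey \cite[\S\S4.2--4.3]{And22} presents it as the best approximation known, and the vanishing problem in these degrees as open; see also \cite[Problem 1.2]{GRV23}.

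\subsection{Main results}
Our main theorem concerns degree two, with no restriction on $G$ or $p$. Put $x=\lambda+\rho$ and $x_\alpha=\langle x,\alpha^\vee\rangle$. For an integer $n\ge0$, let $[n]_j=p^j\lfloor n/p^j\rfloor$. For a simple root $\alpha$ with $x_\alpha<0$, put
\[
\pi_{\alpha,j}(x)=x+[-x_\alpha]_j\,\alpha\qquad(j\ge0).
\]
Thus $\pi_{\alpha,0}$ is the reflection $s_\alpha$. Andersen's theorem says that $H^1(\lambda)\ne0$ if and only if some $\pi_{\alpha,j}(x)$ is strictly dominant. We prove the following (Theorem~\ref{thm:main}).

\begin{thm*}
Suppose that $\lambda$ is not of the form $s_\alpha\cdot\mu$ with $\alpha$ simple and $\mu$ dominant. Then $H^2(\lambda)\neq0$ if and only if one of the following weights is defined and strictly dominant:
\begin{itemize}
\item[(I)] $\pi_{\alpha,j}(x)$;
\item[(II)] $\pi_{\beta,j'}\pi_{\alpha,j}(x)=x+k\alpha+y\beta$ with $\beta\ne\alpha$, where for adjacent $\alpha,\beta$ we require $x_\beta>\bigl(\langle\alpha,\beta^\vee\rangle\langle\beta,\alpha^\vee\rangle-1\bigr)y$;
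\item[(III)] $\pi_{\alpha,j}(x)-p^i\alpha$, where $p^i$ does not divide $[-x_\alpha]_j$.
\end{itemize}
\end{thm*}

The excluded weights have $H^1(\lambda)\neq0$. The theorem therefore decides, for every $G$, $p$ and $\lambda$, whether the cohomology vanishes in all degrees $\le2$. By duality it does the same for the degrees $\ge N-2$.

We then turn to arbitrary degrees. When $p$ is large compared with the rank, we determine all the nonzero groups $H^i(\lambda)$ for the weights that are close to only one wall, in a precise sense (Theorem~\ref{thm:faces} and Corollary~\ref{cor:wall}). This extends Griffith's theorem to every $G$, and shows that the Frobenius condition is also necessary there. Finally, we prove Andersen's expectation that this condition fails to be necessary in each degree $1<i<N-1$, for rank at least $3$ and $p$ at least the Coxeter number (Theorem~\ref{thm:gap}).

\begin{rmk}
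We do not solve the whole vanishing problem, even in degree two. On the chambers $s_\alpha\cdot X^+$, we decide whether $H^2(\lambda)$ vanishes only under the hypotheses of Section~\ref{sec:walls}.
\end{rmk}

\begin{rmk}
The passage to a minimal parabolic subgroup is the method of \cite{And79}. We combine it with a study of the relations of Weyl modules. The rank one part of this study (Proposition~\ref{prop:one}) is equivalent to a computation of $\Ext^1$ between Weyl modules for $\SL_2$, which is due to Erdmann \cite{Erd95}; we give a short proof in the form we need. The groups $\Ext^2_B(V(\sigma),\lambda)$ used below were computed for $\sigma=0$ and $p\ge3$ in \cite{BNP07}. Section~\ref{sec:walls} extends to the walls the Frobenius kernel method used for generic weights in \cite{And86}.
\end{rmk}

\section{Notation and preliminaries}

We follow \cite{Jan03}. Fix a maximal torus $T\subset B$, with character group $X$, root system $R$ and Weyl group $W$. The roots of $B$ are negative, and $U$ is its unipotent radical. We write $R^+$ for the positive roots, $\Delta$ for the simple roots, $\omega_\alpha$ for the fundamental weights, $X^+$ for the dominant weights and $h$ for the Coxeter number. The Weyl module and the simple module of highest weight $\sigma$ are $V(\sigma)$ and $L(\sigma)$.

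Throughout, $x=\lambda+\rho$. For $z\in X\otimes\mathbb R$ and $\delta\in R$, put $z_\delta=\langle z,\delta^\vee\rangle$. We call $z$ \emph{strictly dominant} if $z_\alpha>0$ for all $\alpha\in\Delta$, and \emph{regular} if $z_\delta\neq0$ for all $\delta\in R$. For regular $z$, let $\ell(z)$ be the number of $\delta\in R^+$ with $z_\delta<0$. The weights $\lceil z\rceil$ and $\lfloor z\rfloor$ are obtained by rounding the coordinates $z_\alpha$, $\alpha\in\Delta$.

For an integer $n\ge1$, let $\nu(n)$ be its $p$-adic valuation and $d_i(n)$ its $i$-th digit in base $p$. Let $\lead(n)$ be the smallest nonzero $[n]_j$, that is, the leading term of the expansion. Note that $\lead(n)>n/2$.

All the groups $H^i(\lambda)$ vanish if $x_\alpha=0$ for some $\alpha\in\Delta$. If $x$ is regular, then $H^{\ell(x)}(\lambda)\ne0$, by Bott's theorem and semicontinuity. Serre duality replaces $(i,x)$ by $(N-i,-x)$.

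\medskip
Let $e_\alpha^{(m)}$ and $f_\alpha^{(m)}$ be the divided powers of the root vectors of weights $\alpha$ and $-\alpha$. Finite-dimensional $B$-modules are the finite-dimensional $X$-graded $\Dist(U)$-modules. The Hochschild complex of $U$ is dual to the bar complex of $\Dist(U)$, so for such a module $V$,
\begin{equation}\label{eq:tor}
\Ext^i_B(V,\lambda)\cong\bigl(\Tor_i^{\Dist(U)}(\kk,V)_\lambda\bigr)^*.
\end{equation}

For $\sigma\in X$, let $M(\sigma)=\Dist(U)v$ be the Verma module of $\Dist(G)$ with highest weight $\sigma$. For $\sigma\in X^+$ and $\delta\in\Delta$, put
\[
K^\delta=\sum_{y\ge(\sigma+\rho)_\delta}\Dist(U)f_\delta^{(y)}v,\qquad K=\sum_{\delta\in\Delta}K^\delta .
\]
Each $K^\delta$ is a $\Dist(G)$-submodule, with the character of $M(s_\delta\cdot\sigma)$. We shall use the known presentation
\begin{equation}\label{eq:pres}
V(\sigma)=M(\sigma)/K
\end{equation}
(see \cite{Pol89} and \cite[\S2]{vdK01}). Indeed, each vector of $M(\sigma)/K$ is killed by $f_\delta^{(y)}$ for large $y$. The weights of this quotient are therefore $W$-stable, so it is finite-dimensional, and the universal property of $V(\sigma)$ applies.

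\medskip
For $\alpha\in\Delta$, let $P_\alpha\supset B$ be the corresponding minimal parabolic subgroup, $L_\alpha$ its Levi factor and $U^\alpha$ its unipotent radical. If $m=(\tau+\rho)_\alpha\ge1$, let $V_\alpha(\tau)$ be the Weyl module of $L_\alpha$ with highest weight $\tau$. We regard it as a $P_\alpha$-module with trivial action of $U^\alpha$. It has the basis $w_d=f_\alpha^{(d)}w_0$, $0\le d<m$. A vector is \emph{primitive} if it is killed by all the $e_\alpha^{(i)}$ with $i>0$.

\begin{lemma}\label{lem:prim}
The vector $w_d$ is primitive if and only if $m-d=[m]_j$ for some $j$. In particular, every nonzero $L_\alpha$-submodule of $V_\alpha(\tau)$ contains some $w_d$ with $d\le m-\lead(m)$.
\end{lemma}

\begin{proof}
Put $k=m-d$. Then $e_\alpha^{(i)}w_d=(-1)^i\binom{-k}{i}w_{d-i}$ for $i\le d$. The first $i>0$ for which this coefficient is nonzero modulo $p$ is $p^{\nu(k)}$. So $w_d$ is primitive exactly when $d<p^{\nu(k)}$.
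\end{proof}

Suppose that $x_\alpha=-n<0$. The only cohomology of $\lambda$ on $P_\alpha/B$ is then $Y=V_\alpha(\lambda+n\alpha)$, in degree one, and $\dim Y=n$. Hence, for every finite-dimensional $P_\alpha$-module $V$,
\begin{equation}\label{eq:step}
\Ext^i_B(V,\lambda)\cong\Ext^{i-1}_{P_\alpha}(V,Y)\cong\Ext^{i-1}_B(V,Y)
\end{equation}
(\cite[I.4.5, II.4.7, II.5.2]{Jan03}). We also use the spectral sequence
\begin{equation}\label{eq:ss}
\Ext^a_G(V(\sigma),H^b(\lambda))\Longrightarrow\Ext^{a+b}_B(V(\sigma),\lambda).
\end{equation}

The following lemma is due to Andersen \cite{And80} when $z=\lceil x/q\rceil$ or $z=\lfloor x/q\rfloor$. The general case is a standard use of Frobenius splitting.

\begin{lemma}\label{lem:corner}
Let $q=p^r$, and let $z\in X$ satisfy $|x_\alpha-qz_\alpha|<q$ for all $\alpha\in\Delta$. If $H^i(z-\rho)\neq0$, then $H^i(\lambda)\neq0$.
\end{lemma}

\begin{proof}
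Let $g_+$ and $g_-$ be highest and lowest weight vectors of $H^0(\rho)$. The section $(g_+g_-)^{q-1}$ of $\mathcal L(2(q-1)\rho)$ defines, up to a scalar, a splitting of the $r$-th Frobenius morphism $F^r$ of $G/B$ \cite[Theorem 2.3.1]{BK05}. Each $g_\pm$ is a product of sections of the $\mathcal L(\omega_\alpha)$.

The coordinates of $\mu=\lambda-q(z-\rho)$ lie between $0$ and $2(q-1)$. We can thus write $(g_+g_-)^{q-1}=gg'$ with $g\in H^0(\mu)$. Consequently $g:\mathcal O\to F^r_*\mathcal L(\mu)$ is a split injection. By the projection formula, $\mathcal L(z-\rho)$ is a direct summand of $F^r_*\mathcal L(\lambda)$.
\end{proof}

\section{The second cohomology group}

\subsection{Statement of the theorem}

\begin{defi}[successors]\label{def:succ}
Let $\alpha\in\Delta$ satisfy $x_\alpha=-n<0$, and let $k=[n]_j$ for some $j\ge0$. The following weights are called \emph{successors} of $x$.
\begin{itemize}
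\item[(I)] The weight $x+k\alpha$.
\item[(II)] The weights $x+k\alpha+y\beta$, where $\beta\in\Delta\setminus\{\alpha\}$, $(x+k\alpha)_\beta=-n'<0$ and $y=[n']_{j'}$ for some $j'\ge0$. Put $c=-\langle\alpha,\beta^\vee\rangle$ and $c'=-\langle\beta,\alpha^\vee\rangle$. If $c\ne0$, we require
\begin{equation}\label{eq:cond}
x_\beta>(cc'-1)y .
\end{equation}
\item[(III)] The weights $x+(k-p^i)\alpha$, where $p^i\nmid k$.
\end{itemize}
\end{defi}

\begin{thm}\label{thm:main}
Let $\lambda\in X$.
\begin{enumerate}
\item If $\lambda\notin\bigcup_{\alpha\in\Delta}s_\alpha\cdot X^+$, then $H^2(\lambda)\neq0$ if and only if $x$ has a strictly dominant successor.
\item We have $H^0(\lambda)=H^1(\lambda)=H^2(\lambda)=0$ if and only if neither $x$ nor any of its successors is strictly dominant.
\end{enumerate}
\end{thm}

\begin{rmk}
In simply laced types, \eqref{eq:cond} just says $x_\beta>0$. Here are two examples for $\SL_4$, in the coordinates $x_\alpha$.

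If $x=(-n,b,-n')$ with $n,n'\ge1$, then $H^2(\lambda)\ne0$ if and only if $b>\lead(n)+\lead(n')$.

If $p$ is odd and $x=(b,-2p-1,b')$ with $p+1<b,b'\le2p$, then $\ell(x)=3$ and $H^1(\lambda)=0$. Nevertheless $H^2(\lambda)\neq0$, because of a successor of type (III).
\end{rmk}

The proof rests on three propositions. In all of them, $\sigma$ is dominant, $\alpha$ is simple and $x_\alpha=-n<0$.

\begin{prop}\label{prop:one}
Suppose that $\sigma=\lambda+k\alpha$. Then $\Ext^2_B(V(\sigma),\lambda)\ne0$ if and only if one of the following holds:
\begin{enumerate}
\item $k=[n]_j<n$ for some $j$;
\item $k=[n]_j-p^i$ for some $i,j$ with $p^i\nmid[n]_j$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:nec}
If $\sigma\notin\lambda+\mathbb Z\alpha$ and $\Ext^2_B(V(\sigma),\lambda)\neq0$, then $\sigma+\rho$ is a successor of $x$ of type \textup{(II)}.
\end{prop}

\begin{prop}\label{prop:suf}
Suppose that $\sigma+\rho=x+k\alpha+y\beta$ is a successor of type \textup{(II)}. Put $a=(\sigma+\rho)_\alpha$, $e=n'-y$ and $m=2k-n$. Assume either that $c=0$, or that $e<ca$ and $c'e<\lead(m)$. Then $\Ext^2_B(V(\sigma),\lambda)\neq0$.
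\end{prop}

\subsection{Proof of Theorem \ref{thm:main}: reduction to the three propositions}
If $x$ is strictly dominant, it has no successor, and Kempf's theorem gives the result. If $x_\delta=0$ for some $\delta\in\Delta$, all the cohomology vanishes. No successor is then strictly dominant: the coordinate $x_\delta$ could only increase in type (II) with $\beta=\delta$ adjacent to $\alpha$, and \eqref{eq:cond} forbids this. We may therefore assume that $x$ has a negative coordinate, so that $H^0(\lambda)=0$.

\medskip
\noindent\emph{Step 1: the group $H^1(\lambda)$.}
Let $\alpha$ be any simple root with $x_\alpha=-n<0$. The $U^\alpha$-coinvariants of $V(\sigma)$ are $V_\alpha(\sigma)$. So \eqref{eq:step} and \eqref{eq:ss} give
\[
\Hom_G(V(\sigma),H^1(\lambda))\cong\Hom_{L_\alpha}(V_\alpha(\sigma),Y).
\]
By Lemma~\ref{lem:prim}, this space is nonzero exactly when $\sigma=\lambda+[n]_j\alpha$ for some $j$. We recover Andersen's theorem: $H^1(\lambda)\ne0$ if and only if $x$ has a strictly dominant successor of type (I).

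\medskip
\noindent\emph{Step 2: if $H^1(\lambda)\ne0$ and $s_\alpha\cdot\lambda$ is not dominant, then $H^2(\lambda)\neq0$.}
Let $k$ be the largest of the integers $[n]_j$ for which $\sigma=\lambda+k\alpha$ is dominant. Then $k<n$, so $\Ext^2_B(V(\sigma),\lambda)\neq0$ by Proposition~\ref{prop:one}.

Each maximal weight $\sigma'$ of $H^1(\lambda)$ gives a nonzero map $V(\sigma')\to H^1(\lambda)$. By Step 1, all the weights of $H^1(\lambda)$ are therefore $\le\sigma$. Hence $\Ext^1_G(V(\sigma),H^1(\lambda))=0$ \cite[II.2.14]{Jan03}. Now \eqref{eq:ss} shows that $\Ext^2_B(V(\sigma),\lambda)$ embeds in $\Hom_G(V(\sigma),H^2(\lambda))$. Thus $H^2(\lambda)\ne0$.

\medskip
\noindent\emph{Step 3: if $H^1(\lambda)=0$ and $H^2(\lambda)\ne0$, then $x$ has a strictly dominant successor.}
Take a maximal weight $\sigma$ of $H^2(\lambda)$. By \eqref{eq:ss},
\[
\Ext^2_B(V(\sigma),\lambda)\cong\Hom_G(V(\sigma),H^2(\lambda))\neq0.
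\]
Propositions~\ref{prop:one} and~\ref{prop:nec} show that $\sigma+\rho$ is a successor of $x$.

\medskip
\noindent\emph{Step 4: if $x$ has a strictly dominant successor $\sigma+\rho$ of type \textup{(II)} or \textup{(III)}, then $H^1(\lambda)$ or $H^2(\lambda)$ is nonzero.}
By \eqref{eq:ss}, it suffices to have $\Ext^2_B(V(\sigma),\lambda)\neq0$. For type (III) this is Proposition~\ref{prop:one}. For type (II) with $c=0$ it is Proposition~\ref{prop:suf}.

Consider type (II) with $c\neq0$. Strict dominance forces $k,y>0$. Put $q=p^{\min(j,j')}$ and $z=\lceil x/q\rceil$. Then
\[
-z_\alpha=\lfloor n/q\rfloor,\qquad -\Bigl(z+\tfrac kq\alpha\Bigr)_\beta=\lfloor n'/q\rfloor,\qquad z_\beta>(cc'-1)\tfrac yq .
\]
So $z+\frac kq\alpha+\frac yq\beta=\lceil(\sigma+\rho)/q\rceil$ is a strictly dominant successor of $z$ of type (II), and one of its two indices is zero. By Lemma~\ref{lem:corner} we may replace $x$ by $z$. Thus we assume $j'=0$ or $j=0$.

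If $j'=0$, then $e=0$ and Proposition~\ref{prop:suf} applies.

If $j=0$, then $k=m=n$, $a=n-c'y$ and $x_\beta=cn-y-e$. Condition \eqref{eq:cond} is then exactly $e<ca$. So Proposition~\ref{prop:suf} applies unless $c'e\ge\lead(n)$. Suppose this inequality holds, and put $q'=p^{j'}$. We have $e<q'\le y$ and $n>c'y$. Thus $\lead(n)$ is a multiple of $q'$, and
\[
c'q'/2<\lead(n)<c'q' .
\]
This forces $c'=3$ and $\lead(n)=2q'$. Then $G$ has type $G_2$, $c=1$, and $x_\beta>2y\ge\lead(n)$. So $x+\lead(n)\alpha$ is strictly dominant, and $H^1(\lambda)\neq0$ by Step 1.

\medskip
If $H^1(\lambda)\neq0$, part (1) follows from Steps 1 and 2. If $H^1(\lambda)=0$, it follows from Steps 1, 3 and 4. Part (2) follows from the same three steps. \qed

\subsection{Proof of Proposition \ref{prop:one}}
Let $\Gamma$ be the distribution algebra of the root subgroup of $-\alpha$, and write $f=f_\alpha$. Then
\[
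\Gamma=\kk[g_0,g_1,\dots]/(g_0^p,g_1^p,\dots),\qquad g_i=f^{(p^i)},
\]
and $f^{(y)}$ is a nonzero multiple of $\prod_ig_i^{d_i(y)}$. For $s\ge1$, let $I_s$ be the monomial ideal spanned by the $f^{(y)}$ with $y\ge s$. Call $y$ \emph{$s$-minimal} if
\[
y-p^{\nu(y)}<s\le y .
\]
The corresponding $f^{(y)}$ are the minimal generators of $I_s$. The $s$-minimal integers are the $[s-1]_j+p^j$ with $d_j(s-1)\ne p-1$. Such an integer has digits $0$ below position $j$, digit $d_j(s-1)+1$ at position $j$, and the digits of $s-1$ above position $j$.

\begin{lemma}\label{lem:syz}
The space $\Tor^\Gamma_2(\kk,\Gamma/I_s)$ is nonzero in degree $k$ if and only if
\[
k=y+(p-d_j(y))p^j\qquad\text{or}\qquad k=y+p^i
\]
for some $s$-minimal $y$ with $j=\nu(y)$, and some $i>j$.
\end{lemma}

\begin{proof}
We compute $\Tor_1^\Gamma(\kk,I_s)$, using a filtration in the manner of Eliahou and Kervaire \cite{EK90}. The least $s$-minimal integer is $s$, and the one following $y$ is $y^+=y+(p-d_j(y))p^j$. Up to a shift by $y$,
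\[
I_y/I_{y^+}\cong\Gamma/\bigl(g_j^{\,p-d_j(y)},g_{j+1},g_{j+2},\dots\bigr).
\]
The long exact sequences show that only the stated degrees can occur.

For the converse, use the multigrading by the exponents of the $g_i$. Let $F=\bigoplus\Gamma\varepsilon_y\to I_s$ be the minimal free cover, with kernel $Z$. Fix $y$, and let $\mathbf m$ be the multidegree of $g_j^{\,p-d_j(y)}\varepsilon_y$ or of $g_i\varepsilon_y$. It suffices to show that $Z$ is nonzero in multidegree $\mathbf m$ and zero in all smaller multidegrees.

An $s$-minimal $y'\neq y$ has a larger digit than $y$ at position $\nu(y')$. So $\varepsilon_{y'}$ has multidegree $\le\mathbf m$ only in the second case, with $\nu(y')=i$. Such a $y'$ exists exactly when $d_i(y)<p-1$.

If there is no such $y'$, then $\mathbf m$ has an entry equal to $p$. Thus $F_{\mathbf m}\neq0$ while $(I_s)_{\mathbf m}=0$. If there is one, then $\dim F_{\mathbf m}=2$ while $\dim(I_s)_{\mathbf m}=1$. In both cases $Z_{\mathbf m}\ne0$. In a strictly smaller multidegree, $F$ has dimension at most one, and its generator maps to a nonzero monomial. So $Z$ vanishes there.
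\end{proof}

Now let $\sigma=\lambda+k\alpha$ and $s=(\sigma+\rho)_\alpha=2k-n$. Take the minimal free resolution of $V(\sigma)$ over $\Dist(U)$, and keep only the weights in $\sigma+\mathbb Z\alpha$. The result is the minimal free resolution of $\Gamma/I_s$ over $\Gamma$. By \eqref{eq:tor}, $\Ext^2_B(V(\sigma),\lambda)$ is nonzero exactly when $k$ is one of the degrees in Lemma~\ref{lem:syz}. It remains to express this in terms of $n$.

Write $s=y-e$ with $0\le e<p^j$. If $k=y^+$, then $p^{j+1}\mid k$ and $n-k=k-s$ lies strictly between $0$ and $p^{j+1}$. So $k=[n]_{j+1}<n$. If $k=y+p^i$, then $n=y+2p^i+e$. So $[n]_j=y+2p^i$ is not divisible by $p^i$, and $k=[n]_j-p^i$.

Conversely, if $k=[n]_j<n$, then $y=k-\lead(n-k)$ is $s$-minimal and $y^+=k$. Suppose finally that $k=[n]_j-p^i$ with $p^i\nmid[n]_j$, and put $y=[n]_j-2p^i$. Then $s=y-(n-[n]_j)$, so $y>0$ and $j\le\nu(y)<i$. Hence $y$ is $s$-minimal and $k=y+p^i$. \qed

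\subsection{Proof of Proposition \ref{prop:nec}}
By \eqref{eq:step} there is a non-split extension of $P_\alpha$-modules
\[
0\to Y\to E\to V(\sigma)\to0,
\]
and it does not split over $B$. The weights of $Y$ lie in $\lambda+\mathbb Z\alpha$, which does not meet $\sigma+\mathbb Z\alpha$. So the highest weight vector of $V(\sigma)$ has a unique lift $\tilde v$ of weight $\sigma$. It satisfies
\begin{equation}\label{eq:lift}
e_\alpha^{(i)}\tilde v=0\quad(i>0),\qquad f_\alpha^{(i)}\tilde v=0\quad(i\ge a),
\end{equation}
where $a=(\sigma+\rho)_\alpha$.

Since the extension does not split, \eqref{eq:pres} gives a simple root $\beta\ne\alpha$ and an integer $y\ge s=(\sigma+\rho)_\beta$ such that $w=f_\beta^{(y)}\tilde v$ is a nonzero vector of $Y$. For $s\le y'<y$, the vector $f_\beta^{(y')}\tilde v$ lies in $Y$ but its weight is not in $\lambda+\mathbb Z\alpha$. Hence
\begin{equation}\label{eq:lower}
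f_\beta^{(y')}\tilde v=0\qquad(s\le y'<y).
\end{equation}
It follows that $y$ is $s$-minimal. Put $j'=\nu(y)$ and $e=y-s$, so that $e<p^{j'}$.

The $e_\alpha^{(i)}$ commute with $f_\beta^{(y)}$, so $w$ is primitive. By Lemma~\ref{lem:prim}, $w$ is a multiple of $w_d$, where $k=n-d$ equals $[n]_j$ for $j=\nu(k)$. Comparing weights gives $\sigma+\rho=x+k\alpha+y\beta$. Moreover
\[
(x+k\alpha)_\beta=s-2y=-(y+e),
\]
so $y=[n']_{j'}$ with $n'=y+e$.

It remains to prove \eqref{eq:cond} when $c\neq0$. We have $a=2k-n-c'y$ and $x_\beta=ck-y-e$. Put $a'=k-c'y=a+d$. Then \eqref{eq:cond} is equivalent to $e<ca'$. Suppose, on the contrary, that $e\ge ca'$.

Expand $f_\beta^{(y)}f_\alpha^{(a')}$ in a Poincar\'e--Birkhoff--Witt basis in which $f_\beta$ comes last. A positive root $i\alpha+i'\beta$ other than $\beta$ has $i'\le ci$. Therefore
\[
f_\beta^{(y)}f_\alpha^{(a')}=f_\alpha^{(a')}f_\beta^{(y)}+\sum_{y-ca'\le y'<y}u_{y'}f_\beta^{(y')},\qquad u_{y'}\in\Dist(U).
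\]
Apply this to $\tilde v$. Since $a'\ge a$ and $y-ca'\ge s$, equations \eqref{eq:lift} and \eqref{eq:lower} give $f_\alpha^{(a')}w=0$.

On the other hand, $0<a'\le e<p^{j'}$ and $p^{j'}\mid y$. So $p^{j'}\nmid k$, that is, $j<j'$. Hence $p^j\mid a'$. As $d<p^j$ and $a'+d=n-c'y<n$, Lucas' theorem gives
\[
f_\alpha^{(a')}w_d=\binom{a'+d}{d}w_{a'+d}\neq0.
\]
This is a contradiction. \qed

\subsection{Proof of Proposition \ref{prop:suf}}
Put $s=(\sigma+\rho)_\beta=y-e$ and $\tau=\sigma-y\beta=\lambda+k\alpha$. Then $y$ is $s$-minimal, and $V_\alpha(\tau)$ has dimension $m=a+c'y$.

The module $M(\sigma)$ is free over $\Dist(U)$, and $\sigma$ is not a weight of $Y$. So \eqref{eq:pres} and \eqref{eq:step} identify $\Ext^2_B(V(\sigma),\lambda)$ with the space of weight-preserving $\Dist(U)$-linear maps $K\to Y$. By Lemma~\ref{lem:prim}, there is a $P_\alpha$-map $V_\alpha(\tau)\to Y$ which is nonzero on $w_0$. It therefore suffices to construct such a map
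\[
\psi:K\to V_\alpha(\tau)\qquad\text{with}\qquad\psi(f_\beta^{(y)}v)=w_0 .
\]

We first define $\psi$ on $K^\beta$. Let $\Gamma_\beta$ be the distribution algebra of the root subgroup of $-\beta$. Since $\Dist(U)$ is free over $\Gamma_\beta$, we have $K^\beta\cong\Dist(U)\otimes_{\Gamma_\beta}I_s$. The $U^\alpha$-coinvariants of $K^\beta$ are thus free over the algebra spanned by the $f_\alpha^{(i)}$. A basis is given by the classes of the $f_\beta^{(y')}v$ with $y'$ $s$-minimal, and these classes are primitive. So the coinvariants form a direct sum of Verma modules for $\Dist(L_\alpha)$. Project onto the one indexed by $y$, and then onto its quotient $V_\alpha(\tau)$. This defines a $\Dist(P_\alpha)$-linear map $\psi_0:K^\beta\to V_\alpha(\tau)$ with $\psi_0(f_\beta^{(y)}v)=w_0$.

We want to extend $\psi_0$ by zero on the other $K^\delta$. Only the weights in $\sigma-\mathbb N\alpha-\mathbb N\beta$ matter, and there $K^\delta$ vanishes for $\delta\neq\alpha,\beta$. So we must show that $\psi_0$ kills $\Xi=K^\alpha\cap K^\beta$.

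In these weights, Weyl's character formula gives
\begin{align*}
\ch\Xi&=\ch K^\alpha+\ch K^\beta-\ch M(\sigma)+\ch V(\sigma)\\
&=\sum_{w}\det(w)\ch M(w\cdot\sigma),
\end{align*}
where $w$ runs over the elements of length at least $2$ in $\langle s_\alpha,s_\beta\rangle$. Each such weight of $\Xi$ is therefore at most one of
\[
s_\beta s_\alpha\cdot\sigma=\sigma-a\alpha-(s+ca)\beta,\qquad s_\alpha s_\beta\cdot\sigma=\sigma-(a+c's)\alpha-s\beta .
\]
Let $\tau-d\alpha$ be a weight of $\Xi$. If $c=0$, then $d\ge a=m$, so $\psi_0(\Xi)=0$. If $c\neq0$, then $y<s+ca$ by hypothesis, so only the second bound can apply. It gives
\[
d\ge a+c's=m-c'e>m-\lead(m).
\]
But $\Xi$ is stable under $\Dist(G)$, so $\psi_0(\Xi)$ is an $L_\alpha$-submodule of $V_\alpha(\tau)$. By Lemma~\ref{lem:prim}, it is zero.

This proves Proposition~\ref{prop:suf}, and with it Theorem~\ref{thm:main}. \qed

\section{Cohomology along the walls}\label{sec:walls}

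\subsection{Statement of the theorem}
Put $C=2h+2N$, and fix $q=p^r$ with $r\ge1$. In this section we assume that
\begin{equation}\label{eq:size}
|x_\delta|\le(p-C)q\qquad\text{for all }\delta\in R .
\end{equation}
Define
\[
R_x=\{\delta\in R^+:|x_\delta|<Cq\},\qquad i_0=\#\{\delta\in R^+:x_\delta\le-Cq\},\qquad i_1=i_0+|R_x| .
\]
Thus $R_x$ lists the walls close to $x$ at the scale $q$. Write $\lambda=\lambda^0+q\lambda^1$ with $\lambda^0$ $q$-restricted. Then $\lambda^1+\rho=\lceil x/q\rceil$. For $z\in X$, let $z^+$ be the dominant element of $Wz$.

\begin{thm}\label{thm:faces}
Assume \eqref{eq:size}.
\begin{enumerate}
\item $H^i(\lambda)=0$ unless $i_0\le i\le i_1$.
\item $H^{i_0}(\lambda)\neq0$ if and only if $\lceil x/q\rceil_\delta>0$ for all $\delta\in R_x$. In that case its socle is the simple module $L(\lambda^0)\otimes L(\lceil x/q\rceil^+-\rho)^{(r)}$.
\item $H^{i_1}(\lambda)\neq0$ if and only if $\lfloor x/q\rfloor_\delta<0$ for all $\delta\in R_x$. In that case its head is simple.
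\end{enumerate}
\end{thm}

\begin{cor}\label{cor:wall}
Assume \eqref{eq:size} and $R_x=\{\gamma\}$. Then $H^i(\lambda)=0$ for $i\notin\{i_0,i_0+1\}$, and
\[
H^{i_0}(\lambda)\neq0\iff\lceil x/q\rceil_\gamma>0,\qquad H^{i_0+1}(\lambda)\neq0\iff\lfloor x/q\rfloor_\gamma<0 .
\]
\end{cor}

\begin{rmk}
For $\SL_3$, take $\lambda=(m,-n-2)$ and $\gamma=\rho$. Both groups are then nonzero exactly when $m+1$ and $n+1$ lie strictly between the same two consecutive multiples of $q$. This is Griffith's condition.

For fixed $G$, the weights with $|R_x|\ge2$ form a proportion $O(p^{-2})$ of those satisfying \eqref{eq:size}, uniformly in $r$. For all the other weights satisfying \eqref{eq:size}, the theorem settles the vanishing problem in every degree.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:faces}}
Let $G_r$, $B_r$ and $U_r$ be the Frobenius kernels, and let $L=L(\mu)$ with $\mu$ $q$-restricted.

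\begin{lemma}\label{lem:weights}
If $j\le N$ and $q(z-\rho)$ is a weight of $H^j(B_r,L^*\otimes\lambda)$, then $|z_\delta-x_\delta/q|<C$ for all $\delta\in R$.
\end{lemma}

\begin{proof}
Filter $L^*$ by characters of $B$, and $U_r$ by its root subgroups. We get $q(z-\rho)=\lambda-\eta+\xi$, where $\eta$ is a weight of $L$ and $\xi$ is a weight in degree $j$ of the tensor product of the cohomology rings of these root subgroups.

The ring attached to $\beta\in R^+$ is generated by classes of degree $1$ and weights $p^s\beta$ with $s<r$, and by classes of degree $2$ and weights $p^s\beta$ with $s\le r$ \cite[I.4.27]{Jan03}. So $\xi$ is a sum of at most $jq/2$ positive roots, and $|\xi_\delta|\le3Nq/2$. Also $|\eta_\delta|\le(q-1)(h-1)$. The lemma follows from the identity $qz-x=\xi-\eta+(q-1)\rho$.
\end{proof}

Let $z$ be as in the lemma. By \eqref{eq:size}, $|z_\delta|\le p$ for all roots $\delta$. Bott's theorem holds in this range \cite[II.5.5--5.6]{Jan03}: the group $H^i(z-\rho)$ vanishes unless $z$ is regular and $i=\ell(z)$, and it is then $L(z^+-\rho)$. For $\delta\in R^+\setminus R_x$, the numbers $z_\delta$ and $x_\delta$ have the same sign. So $H^i(z-\rho)=0$ for $i<i_0$.

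By \cite[I.6.12, II.12.2]{Jan03} and the tensor identity, there are two spectral sequences with a common abutment $\mathcal H^\bullet$:
\[
E_2^{i,j}=H^i\bigl(G/B,\,H^j(B_r,L^*\otimes\lambda)^{(-r)}\bigr),\qquad {}'E_2^{j,i}=\Ext^j_{G_r}(L,H^i(\lambda))^{(-r)} .
\]
We have just shown that $E_2^{i,j}=0$ for $i<i_0$ and $j\le N$. Hence $\mathcal H^i=0$ for $i<i_0$, and $\mathcal H^{i_0}=E_2^{i_0,0}$.

If $H^i(\lambda)$ is the first nonzero cohomology group, the second spectral sequence gives $\mathcal H^i=\Hom_{G_r}(L,H^i(\lambda))^{(-r)}$. This is nonzero for some $L$. So $H^i(\lambda)=0$ for $i<i_0$, and
\[
\Hom_{G_r}(L,H^{i_0}(\lambda))^{(-r)}\cong H^{i_0}\bigl(G/B,\,\Hom_{B_r}(L,\lambda)^{(-r)}\bigr).
\]
The space $\Hom_{B_r}(L,\lambda)$ is zero for $\mu\neq\lambda^0$, and is the character $q\lambda^1$ for $\mu=\lambda^0$ \cite[II.9.6]{Jan03}. Thus the $G_r$-socle of $H^{i_0}(\lambda)$ is $L(\lambda^0)\otimes H^{i_0}(\lambda^1)^{(r)}$. Applying Bott's theorem to $z=\lceil x/q\rceil$ gives (2).

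Replacing $x$ by $-x$ preserves $R_x$ and changes $i_0$ into $N-i_1$. Serre duality therefore gives (3) and the rest of (1). \qed

\section{The limits of the Frobenius condition}

Let $\mathcal A(i)$ be the set of $\lambda$ such that, for some $r\ge0$, one of the weights $\lceil x/p^r\rceil$ and $\lfloor x/p^r\rfloor$ is regular with $\ell=i$. This is the set considered in \cite[\S4.2]{And22}. By Lemma~\ref{lem:corner}, $H^i(\lambda)\neq0$ for $\lambda\in\mathcal A(i)$. The converse holds for $i\in\{0,1,N-1,N\}$, and for all $i$ in the situation of Corollary~\ref{cor:wall}. Andersen notes that it fails in types $B_2$ and $G_2$, and expects it to fail whenever $1<i<N-1$.

\begin{thm}\label{thm:gap}
Suppose that $G$ has rank at least $3$ and $p\ge h$. For each $i$ with $1<i<N-1$, there is a weight $\lambda\notin\mathcal A(i)$ with $H^i(\lambda)\neq0$.
\end{thm}

Choose $z\in W\rho$ with $\ell(z)=i$. The roots $\delta$ with $z_\delta=1$ form a base $\Pi$ of $R$. Put $\Pi_+=\Pi\cap R^+$ and $\Pi_-=(-\Pi)\cap R^+$. Both sets are nonempty.

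\begin{lemma}\label{lem:pair}
There are roots $\gamma,\gamma'$, one in $\Pi_+$ and the other in $\Pi_-$, and a simple root $\alpha\in\supp\gamma'$, such that $\supp\gamma\setminus\{\alpha\}$ has at least two elements.
\end{lemma}

\begin{proof}
Suppose not. Then the supports of a root of $\Pi_+$ and a root of $\Pi_-$ always have a union of size at most $2$.

If $\Pi\subset\Delta\cup-\Delta$, adjacent simple roots occur in $\Pi$ with the same sign. Then $\Pi=\pm\Delta$, which is excluded. Replacing $z$ by $-z$ if necessary, we may thus assume that some $\gamma\in\Pi_+$ has a support $\{\alpha_1,\alpha_2\}$ of size two. All roots of $\Pi_-$ are then supported in $\{\alpha_1,\alpha_2\}$.

As the rank is at least $3$, some root of $\Pi_+$ involves a third simple root. This forces $\Pi_-\subset\{\alpha_1,\alpha_2\}$. Since $\alpha_1,\alpha_2,\gamma$ are linearly dependent, $\Pi_-$ consists of a single simple root, say $\alpha_1$. Then $s_{\alpha_1}\Pi\subset R^+$, so $\ell(z)=1$. This contradicts $1<i<N-1$.
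\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Serre duality, we may assume that $\gamma\in\Pi_-$ and $\gamma'\in\Pi_+$ in Lemma~\ref{lem:pair}. Put
\[
x=pz+(p-1)(\rho-\omega_\alpha)-\omega_\alpha,\qquad\lambda=x-\rho .
\]
Lemma~\ref{lem:corner} with $q=p$ gives $H^i(\lambda)\neq0$.

If $\delta\in R^+$ and $z_\delta>0$, then $x_\delta\ge p-(h-1)>0$. We also have $(\rho-\omega_\alpha)_\gamma\ge2$, and hence $(\omega_\alpha)_\gamma\le h-3$. So $x_\gamma\ge-p+2(p-1)-(h-3)>0$. Thus $x$ is positive on at least $N-i+1$ positive coroots. The same holds for each $\lceil x/p^r\rceil$, so none of these weights is regular with $\ell=i$.

Next, $\lfloor x/p\rfloor=z-\omega_\alpha$. This weight is nonpositive on $\gamma'^\vee$ and on the $i$ positive coroots where $z$ is negative. The same holds for $\lfloor x/p^r\rfloor$ for all $r\ge1$, so none of these weights is regular with $\ell=i$ either. Therefore $\lambda\notin\mathcal A(i)$.
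\end{proof}

\end{document}
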